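\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Fixed angle scattering: a short proof]{A short proof of uniqueness in fixed angle scattering with a first order perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mero\~no, Potenciano-Machado and Salo proved that the scattering amplitudes of $2n$ plane waves determine a compactly supported magnetic field and electric potential, provided that the magnetic potential has vanishing integrals in one direction. We give a short proof under the same hypotheses. The pseudoconvex space-time weight, the Carleman estimate with boundary terms and the accompanying energy lemmas are replaced by a commutator identity for the weight $e^{\sigma|x|^2}$, the usual energy identity, and an exponential damping in a null variable.
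\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

This paper concerns the recovery of a magnetic Schr\"odinger operator that is probed by plane waves from finitely many directions. Let $n\ge2$, let $B$ be the open unit ball of $\R^n$, and let $D=-i\nabla$. For a real vector field $\A$ and a real function $q$, both compactly supported in $B$, put
\begin{equation}\label{eq:H}
H_{\A,q}=(D+\A)^2+q=-\Delta+\V,\qquad \V=-2i\A\cdot\nabla+V,\qquad V=|\A|^2-i\nabla\cdot\A+q.
\end{equation}
Given $\lambda>0$ and $\omega\in S^{n-1}$, the equation $(H_{\A,q}-\lambda^2)\psi=0$ has exactly one solution $\psi=e^{i\lambda\omega\cdot x}+\psi^s$ such that $\psi^s$ satisfies the outgoing radiation condition. The \emph{scattering amplitude} $a_{\A,q}$ is defined by
\[
\psi^s(r\theta,\lambda,\omega)=e^{i\lambda r}r^{-\frac{n-1}{2}}a_{\A,q}(\lambda,\theta,\omega)+o(r^{-\frac{n-1}{2}}),\qquad r\to\infty,\quad\theta\in S^{n-1}.
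\]
In the fixed angle problem $\lambda$ and $\theta$ vary, while $\omega$ takes finitely many values. The data cannot distinguish $\A$ from $\A-\nabla f$ when $f\in C_c^2(B;\R)$. Indeed, $\psi\mapsto e^{if}\psi$ takes the solutions for one potential to those for the other, and changes nothing outside $B$. One therefore looks for $q$ and the magnetic field $d\A$.

For $\A=0$, early results on this problem include generic uniqueness \cite{St92} and recovery of singularities \cite{Ru01}. Rakesh and Salo \cite{RS20a,RS20b} proved that two opposite directions determine $q$. Mero\~no, Potenciano-Machado and Salo \cite{MPS21} extended their method to first order perturbations. Related work treats Riemannian metrics \cite{MS20,ORS26} and time dependent coefficients \cite{KRS20,FO26}. The preprint \cite{Si25} announces uniqueness from one direction when $\A=0$; we make no use of it.

Our purpose is to give a simpler proof of the main result of \cite{MPS21}. As in that paper, let $m=\frac32n+10$ for even $n$ and $m=\frac32(n+1)+10$ for odd $n$.

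\begin{Theorem}[{\cite[Theorem 1.1]{MPS21}}]\label{thm:main}
Let $n\ge2$ and $\lambda_0>0$, and let $e_1,\dots,e_n$ be an orthonormal basis of $\R^n$, with coordinates $x_j=x\cdot e_j$. For $k=1,2$, let $\A_k\in C_c^{m+2}(B;\R^n)$ and $q_k\in C_c^m(B;\R)$ satisfy
\begin{equation}\label{eq:cond}
\int_{-\infty}^\infty e_n\cdot\A_k(x_1,\dots,x_{n-1},s)\,ds=0\qquad\text{for all }(x_1,\dots,x_{n-1})\in\R^{n-1}.
\end{equation}
Suppose that
\[
a_{\A_1,q_1}(\lambda,\theta,\pm e_j)=a_{\A_2,q_2}(\lambda,\theta,\pm e_j)\qquad\text{for }\lambda\ge\lambda_0,\quad\theta\in S^{n-1},\quad1\le j\le n.
\]
Then $d\A_1=d\A_2$ and $q_1=q_2$.
\end{Theorem}

Write $H_k$ and $V_k$ for the objects in \eqref{eq:H} that belong to $(\A_k,q_k)$. The proof also gives the companion result without gauge invariance.

\begin{Theorem}[{\cite[Theorem 1.2]{MPS21}}]\label{thm:nogauge}
If \eqref{eq:cond} is replaced by $V_1=V_2$ in the hypotheses of Theorem \ref{thm:main}, then $\A_1=\A_2$.
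\end{Theorem}

Several ideas in the proof come from earlier work. Combining a Carleman estimate with an energy identity to bound an unknown coefficient is the method of Bukhgeim and Klibanov \cite{BK81}, in the form due to Imanuvilov and Yamamoto \cite{IY01}. Gluing two opposite waves along the characteristic plane $t=x\cdot\omega$ is due to Rakesh and Salo \cite{RS20a}, and the passage to the time domain by analytic continuation follows \cite{RS20b}. From \cite{MPS21} we take the use of Heaviside waves, the choice of gauge, and the coupling of the estimates for $\A$ and $V$. Commutator identities for Gaussian weights are classical, see \cite{Tr66}.

The simplification lies in the central estimate. The proofs in \cite{RS20a,RS20b,MPS21} take place in a finite cylinder, with one strongly pseudoconvex weight that has to be both convex in space and concentrated near $t=x\cdot\omega$. They need a general Carleman estimate with boundary terms, and further lemmas for the ends of the cylinder and for the normal derivative on its side. We work on all of $\R^{n+1}$, where the difference of two waves with equal data vanishes for $|x|\ge1$, and we give the two tasks to two independent weights. The Carleman weight is $e^{\sigma|x|^2}$, for which the estimate is an exact computation. Concentration comes from the factor $e^{-\mu|t-x\cdot\omega|}$, with $\mu$ fixed before $\sigma$. This factor changes the wave operator only by a first order term, which the Carleman estimate absorbs. We have not found this separation in the literature on the problem. It uses the waves for all times, as the scattering data permit, and we do not reprove the finite time results of \cite{MPS21}.

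Section \ref{sec:time} states two facts about the time domain problem. Section \ref{sec:carleman} contains the estimate, and Section \ref{sec:proof} proves the theorems. The two facts are proved in Appendices \ref{app:stat} and \ref{app:wave}. Beyond basic analysis, we quote only the limiting absorption principle and Rellich's lemma, both stated in Appendix \ref{app:stat}.

\section{The problem in time domain}\label{sec:time}

Put $N=\lfloor n/2\rfloor+3$, and call $(\A,q)$ \emph{admissible} if $\A\in C_c^{3N+2}(B;\R^n)$ and $q\in C_c^{3N}(B;\R)$. Since $m\ge3N+1$, the potentials in Theorem \ref{thm:main} are admissible with a derivative to spare. That derivative will be spent on a change of gauge.

The first proposition describes, behind its front, the wave produced by an incoming Heaviside function of $t-x\cdot\omega$.

\begin{Proposition}\label{prop:wave}
Let $(\A,q)$ be admissible and let $\omega\in S^{n-1}$. There is a $C^3$ function $u(x,t;\omega)$ on $\{t\ge x\cdot\omega\}$ with the following properties.
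\begin{itemize}
\item[i)] One has $(\p_t^2+H_{\A,q})u=0$. For some $M$, the derivatives of $u$ of order at most $3$ are $O(e^{M|t|})$, locally uniformly in $x$.
\item[ii)] On $\{t=x\cdot\omega\}$,
\[
u=\exp\Big(-i\int_{-\infty}^0\omega\cdot\A(x+s\omega)\,ds\Big),\qquad\text{and}\qquad
\p_tu=-\frac12\int_{-\infty}^0V(x+s\omega)\,ds\quad\text{if }\omega\cdot\A\equiv0.
\]
\item[iii)] For all large $p>0$, the function $\Psi_p(x)=p\int_{x\cdot\omega}^\infty e^{-pt}u(x,t;\omega)\,dt$ satisfies $(H_{\A,q}+p^2)\Psi_p=0$ and $\Psi_p-e^{-p\omega\cdot x}\in H^2(\R^n)$.
\end{itemize}
\end{Proposition}

The second one is the only place where the scattering data enter.

\begin{Proposition}\label{prop:data}
For $k=1,2$, let $(\A_k,q_k)$ be admissible and let $u_k$ be the corresponding function from Proposition \ref{prop:wave}. If $a_{\A_1,q_1}(\lambda,\theta,\omega)=a_{\A_2,q_2}(\lambda,\theta,\omega)$ for all $\lambda\ge\lambda_0$ and $\theta\in S^{n-1}$, then $u_1(x,t;\omega)=u_2(x,t;\omega)$ whenever $|x|\ge1$ and $t\ge x\cdot\omega$.
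\end{Proposition}

\section{The Carleman estimate and its consequence}\label{sec:carleman}

Fix $\omega\in S^{n-1}$ and use orthonormal coordinates $x=(y,z)$ with $z=x\cdot\omega$. In $\R^{n+1}$ let
\[
Q_\pm=\{\pm(t-z)\ge0\},\qquad\Gamma=\{t=z\},\qquad Z=\p_t+\p_z.
\]
We write $\nabla$ for the spatial gradient and $\nabla_{x,t}$ for the full one. The wave operator is
\begin{equation}\label{eq:box}
\square=\p_t^2-\Delta=(\p_t-\p_z)Z-\Delta_y.
\end{equation}

Let $\W$ be the space of continuous complex functions on $\R^{n+1}$ that vanish for $|x|\ge1$ and are $C^2$ on each of the closed half-spaces $Q_\pm$. For $w\in\W$ put $w_\Gamma(y,z)=w(y,z,z)$, so that $\p_zw_\Gamma$ is the restriction of $Zw$ to $\Gamma$. Since $Z$ and $\nabla_y$ are tangent to $\Gamma$, the functions $Zw$ and $\nabla_yw$ are continuous and piecewise $C^1$. By \eqref{eq:box}, the distribution $\square w$ therefore has no singular part on $\Gamma$: it is the function obtained by differentiating on each side.

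We use the norms
\[
\norm{v}_\sigma^2=\int_{\R^{n+1}}e^{\sigma|x|^2}|v|^2\,dx\,dt,\qquad
\norm{h}_{\sigma,B}^2=\int_Be^{\sigma|x|^2}|h|^2\,dx.
\]

\begin{Proposition}\label{prop:carleman}
Let $v\in\W$, and assume that its derivatives of order at most $2$ decay exponentially as $|t|\to\infty$. Then, for all $\sigma\ge1$,
\begin{equation}\label{eq:carleman}
\norm{\p_zv_\Gamma}_{\sigma,B}^2+\sigma\big(\norm{v}_\sigma^2+\norm{\nabla_{x,t}v}_\sigma^2\big)\le9\norm{\square v}_\sigma^2.
\end{equation}
\end{Proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:bulk}
\sigma\big(\norm{v}_\sigma^2+\norm{\nabla_{x,t}v}_\sigma^2\big)\le2\norm{\square v}_\sigma^2.
\end{equation}
We have $v\in H^1(\R^{n+1})$ and $\square v\in L^2(\R^{n+1})$, and $|x|\le1$ on the support of $v$. After cutting off in $t$ and mollifying, it suffices to prove \eqref{eq:bulk} for $v\in C_c^\infty(\R^{n+1})$. Put $g=e^{\sigma|x|^2/2}v$. Then
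\[
e^{\sigma|x|^2/2}\,\square v=Sg+Tg,\qquad S=\square-\sigma^2|x|^2,\qquad T=\sigma(2x\cdot\nabla+n).
\]
In $L^2(\R^{n+1})$ the operator $S$ is symmetric, $T$ is antisymmetric, and $[S,T]=4\sigma(-\Delta+\sigma^2|x|^2)$. With $E=\norm{\nabla g}^2+\sigma^2\norm{xg}^2$, this gives
\begin{equation}\label{eq:comm}
\norm{\square v}_\sigma^2=\norm{Sg}^2+\norm{Tg}^2+4\sigma E.
\end{equation}
Integration by parts shows that
\[
\norm{(\nabla\pm\sigma x)g}^2=E\mp n\sigma\norm{g}^2,\qquad
\norm{\p_tg}^2=\norm{\nabla g}^2-\sigma^2\norm{xg}^2-(Sg,g).
\]
Hence
\[
\norm{v}_\sigma^2=\norm{g}^2\le E/\sigma,\qquad
\norm{\nabla v}_\sigma^2=\norm{(\nabla-\sigma x)g}^2\le2E,\qquad
\norm{\p_tv}_\sigma^2\le E+\norm{Sg}\norm{g}.
\]
By \eqref{eq:comm}, these three quantities are at most $\frac1{4\sigma^2}$, $\frac1{2\sigma}$ and $\frac3{4\sigma}$ times $\norm{\square v}_\sigma^2$, respectively. This proves \eqref{eq:bulk}.

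Now return to the given $v\in\W$, and let $\rho=e^{\sigma|x|^2}$. In $Q_+$ we have the energy identity
\begin{equation}\label{eq:energy}
\p_t\big(\rho|\nabla_{x,t}v|^2\big)-2\Re\nabla\cdot\big(\rho\,\p_t\bar v\,\nabla v\big)=2\rho\Re\big(\p_t\bar v\,(\square v-2\sigma x\cdot\nabla v)\big).
\end{equation}
Integrate it over $Q_+$. The only boundary term lies on $\Gamma$, and $|\nabla_{x,t}v|^2+2\Re(\p_t\bar v\,\p_zv)=|Zv|^2+|\nabla_yv|^2$. Thus
\[
\int_B\rho\,\big(|\p_zv_\Gamma|^2+|\nabla_yv_\Gamma|^2\big)\,dx=2\Re\int_{Q_+}\rho\,\p_t\bar v\,(2\sigma x\cdot\nabla v-\square v)\,dx\,dt.
\]
Since $|x|\le1$ on the support of $v$, the right side is at most $\norm{\square v}_\sigma^2+3\sigma\norm{\nabla_{x,t}v}_\sigma^2\le7\norm{\square v}_\sigma^2$. Adding \eqref{eq:bulk} gives \eqref{eq:carleman}.
\end{proof}

Damping in $t-z$ turns the constant $9$ into an arbitrarily small one, when the source is controlled by a function of $x$.

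\begin{Lemma}\label{lem:small}
Let $w\in\W$, let $F\ge0$ be a bounded continuous function on $B$, and let $M>0$. Assume that the derivatives of $w$ of order at most $2$ are $O(e^{M|t|})$, and that
\begin{equation}\label{eq:ineq}
|\square w|\le M\big(|w|+|\nabla w|+e^{M|t-z|}F(x)\big)\qquad\text{in }(B\times\R)\setminus\Gamma.
\end{equation}
Then for each $\eps>0$ one has $\norm{\p_zw_\Gamma}_{\sigma,B}\le\eps\norm{F}_{\sigma,B}$ for all sufficiently large $\sigma$.
\end{Lemma}

\begin{proof}
Let $\mu>M$, $\chi=e^{-\mu|t-z|}$ and $v=\chi w$. Then Proposition \ref{prop:carleman} applies to $v$, and $v_\Gamma=w_\Gamma$. Since $Z\chi=0$ and $\nabla_y\chi=0$, formula \eqref{eq:box} gives
\[
\square v=\chi\,\square w\mp2\mu Zv\qquad\text{in }Q_\pm.
\]
Also $\chi|\nabla w|\le|\nabla v|+\mu|v|$. Using \eqref{eq:ineq} and $\int_\R e^{-2(\mu-M)|t-z|}\,dt=(\mu-M)^{-1}$, we get
\[
\norm{\square v}_\sigma^2\le C\big(\norm{v}_\sigma^2+\norm{\nabla_{x,t}v}_\sigma^2\big)+\frac{2M^2}{\mu-M}\norm{F}_{\sigma,B}^2,
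\]
where $C$ depends only on $\mu$ and $M$. Choose $\mu$ so that $18M^2\le\eps^2(\mu-M)$. For $\sigma\ge\max(1,9C)$ the first term on the right is absorbed in \eqref{eq:carleman}, and the lemma follows.
\end{proof}

\section{Proof of the uniqueness theorems}\label{sec:proof}

For two admissible pairs $(\A_k,q_k)$, we write in this section
\[
\A=\A_1-\A_2,\qquad V=V_1-V_2,\qquad F=|\A|+|V|.
\]
One pair of opposite directions gives the following information.

\begin{Lemma}\label{lem:pair}
Suppose that the two scattering amplitudes agree for the incident directions $\omega$ and $-\omega$, for all $\lambda\ge\lambda_0$ and $\theta\in S^{n-1}$. Let $\eps>0$. For all sufficiently large $\sigma$,
\begin{itemize}
\item[i)] $\norm{\omega\cdot\A}_{\sigma,B}\le\eps\norm{F}_{\sigma,B}$;
\item[ii)] $\norm{V}_{\sigma,B}\le\eps\norm{F}_{\sigma,B}$, provided that $\omega\cdot\A_1\equiv\omega\cdot\A_2\equiv0$.
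\end{itemize}
\end{Lemma}

\begin{proof}
On $Q_\pm$ define $u_k^\pm(x,t)=u_k(x,\pm t;\pm\omega)$ and $h^\pm=u_1^\pm-u_2^\pm$. By Proposition \ref{prop:data}, $h^\pm=0$ for $|x|\ge1$. The wave equation is invariant under $t\mapsto-t$, so
\begin{equation}\label{eq:diff}
(\p_t^2+H_1)h^\pm=2i\A\cdot\nabla u_2^\pm-Vu_2^\pm\qquad\text{in }Q_\pm.
\end{equation}
We may differentiate this equation in $t$. By Proposition \ref{prop:wave} i), it follows that $h^\pm$ and $\p_th^\pm$ both satisfy the growth condition and the inequality \eqref{eq:ineq} of Lemma \ref{lem:small} in $Q_\pm$, for some $M$. It remains to match the two sides along $\Gamma$.

i) By Proposition \ref{prop:wave} ii), the value of $u_k^\pm$ on $\Gamma$ is
\[
b_k^\pm(y,z)=\exp\Big(-i\int_{\mp\infty}^z\omega\cdot\A_k(y,s)\,ds\Big).
\]
Put $w=h^\pm/b_2^\pm$ in $Q_\pm$. Since $b_2^\pm$ is $C^2$, independent of $t$ and of modulus one, $w$ satisfies the same two conditions, with a larger $M$. Its values on $\Gamma$ from the two sides are
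\[
\exp\Big(-i\int_{\mp\infty}^z\omega\cdot\A(y,s)\,ds\Big)-1.
\]
The value from $Q_+$ vanishes for $z\ge1$, because $h^+$ does. Thus $\exp(-i\int_\R\omega\cdot\A(y,s)\,ds)=1$, and the two values coincide. Hence $w\in\W$ and $|\p_zw_\Gamma|=|\omega\cdot\A|$, and Lemma \ref{lem:small} gives i).

ii) This time put $w=\p_th^\pm$ in $Q_\pm$. By Proposition \ref{prop:wave} ii), its values on $\Gamma$ from the two sides are
\[
-\frac12\int_{\mp\infty}^zV(y,s)\,ds.
\]
Again the value from $Q_+$ vanishes for $z\ge1$. Thus $\int_\R V(y,s)\,ds=0$, and the two values coincide. Hence $w\in\W$ and $\p_zw_\Gamma=-V/2$, and Lemma \ref{lem:small}, with $\eps/2$ in place of $\eps$, gives ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
f_k(x)=\int_{-\infty}^{x_n}e_n\cdot\A_k(x_1,\dots,x_{n-1},s)\,ds.
\]
By \eqref{eq:cond} and the convexity of balls, $f_k\in C_c^{m+2}(B;\R)$. Replacing $\A_k$ by $\A_k-\nabla f_k$ changes neither $d\A_k$ nor the scattering amplitude. The new potential is of class $C^{m+1}$, so the new pair is admissible. We may therefore assume that $e_n\cdot\A_1\equiv e_n\cdot\A_2\equiv0$.

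Apply Lemma \ref{lem:pair} i) with $\omega=e_1,\dots,e_{n-1}$ and Lemma \ref{lem:pair} ii) with $\omega=e_n$. The weight does not depend on $\omega$, so we can add the squares of these $n$ estimates. For large $\sigma$,
\[
\norm{\A}_{\sigma,B}^2+\norm{V}_{\sigma,B}^2\le n\eps^2\norm{F}_{\sigma,B}^2\le2n\eps^2\big(\norm{\A}_{\sigma,B}^2+\norm{V}_{\sigma,B}^2\big).
\]
Taking $2n\eps^2<1$ gives $\A_1=\A_2$ and $V_1=V_2$ in this gauge. Hence $d\A_1=d\A_2$, and $q_1=q_2$ by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogauge}]
Here $F=|\A|$. Lemma \ref{lem:pair} i) with $\omega=e_1,\dots,e_n$ gives $\norm{\A}_{\sigma,B}^2\le n\eps^2\norm{\A}_{\sigma,B}^2$ for large $\sigma$, so $\A=0$.
\end{proof}

\appendix

\section{Stationary scattering}\label{app:stat}

Let $(\A,q)$ be admissible. The operator $H=H_{\A,q}$ is self-adjoint with domain $H^2(\R^n)$, and $H\ge-\norm{q}_{L^\infty}$. If $r^2\ge\norm{q}_{L^\infty}$ and $r>0$, then $(H-\lambda^2)^{-1}$ is holomorphic in the connected set $\Omega=\{\Im\lambda>0\}\setminus i(0,r]$. We use two classical results.
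\begin{itemize}
\item \emph{Limiting absorption principle} (see \cite[Chapter 14]{Ho83} and \cite{Ya10}). For $\chi\in C_c^\infty(\R^n)$, the operator $\chi(H-\lambda^2)^{-1}\chi$ on $L^2(\R^n)$ extends to $\Omega\cup(0,\infty)$, continuously in the weak operator topology. For $\lambda>0$ and compactly supported $f\in L^2$, the limit of $(H-\lambda^2)^{-1}f$ so defined is the outgoing solution of $(H-\lambda^2)h=f$.
\item \emph{Rellich's lemma} \cite{Re43}. If $\lambda>0$, $(\Delta+\lambda^2)h=0$ for $|x|>1$, and $h=o(|x|^{-(n-1)/2})$ at infinity, then $h=0$ for $|x|>1$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:data}]
Choose one $r$ for both pairs, and write $H_k=-\Delta+\V_k$. For $\lambda\in\Omega\cup(0,\infty)$ put
\[
\psi_k^s(\lambda)=-(H_k-\lambda^2)^{-1}\V_ke^{i\lambda\omega\cdot x}.
\]
For $\lambda>0$ this is the scattered wave of the introduction. Given $\varphi\in C_c^\infty(\{|x|>1\})$, let
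\[
\Phi(\lambda)=\int_{\R^n}\big(\psi_1^s(\lambda)-\psi_2^s(\lambda)\big)\varphi\,dx.
\]
Since $\V_ke^{i\lambda\omega\cdot x}$ is an entire function of $\lambda$ with values in $L^2(B)$, the function $\Phi$ is holomorphic in $\Omega$ and continuous up to $(0,\infty)$. By the hypothesis and Rellich's lemma, it vanishes on $[\lambda_0,\infty)$. Schwarz reflection and the identity theorem give $\Phi=0$ in $\Omega$.

For large $p$, Proposition \ref{prop:wave} iii) shows that $\psi_k^s(ip)=\Psi_{p,k}-e^{-p\omega\cdot x}$, where $\Psi_{p,k}$ is formed from $u_k$. Indeed, both sides belong to $H^2(\R^n)$ and have the same image under the injective operator $H_k+p^2$. As $\varphi$ was arbitrary and $\Psi_{p,k}$ is continuous, we obtain
\[
\int_{x\cdot\omega}^\infty e^{-pt}(u_1-u_2)(x,t;\omega)\,dt=0\qquad\text{for }|x|>1\text{ and all large }p.
\]
The Laplace transform is injective, so $u_1=u_2$ for $|x|>1$, and by continuity for $|x|\ge1$.
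\end{proof}

\section{Construction of the waves}\label{app:wave}

We use the standard progressing wave expansion, as in \cite{RU14,MPS21}, and keep track of the growth in time.

\begin{proof}[Proof of Proposition \ref{prop:wave}]
Write $x=(y,z)$ with $z=x\cdot\omega$, and put $H=H_{\A,q}$ and $X=\p_z+i\omega\cdot\A$. For functions $b$ of $x$ and $g$ of one variable,
\begin{equation}\label{eq:prog}
(\p_t^2+H)\big(b(x)g(t-z)\big)=(Hb)\,g(t-z)+2(Xb)\,g'(t-z).
\end{equation}
Define
\[
b_0=\exp\Big(-i\int_{-\infty}^z\omega\cdot\A(y,s)\,ds\Big),\qquad
b_{j+1}=-\frac{b_0}2\int_{-\infty}^z(b_0^{-1}Hb_j)(y,s)\,ds,\quad0\le j<N,
\]
so that $Xb_0=0$ and $2Xb_{j+1}=-Hb_j$. By induction, $b_j\in C^{3N+2-2j}$ and $Hb_j\in C^{3N-2j}$, with derivatives of polynomial growth. Moreover, $b_0-1,b_1,\dots,b_N$ and all the $Hb_j$ are supported in $K=\{|y|\le1,\ z\ge-1\}$. Let $s_+^j$ be $s^j$ for $s\ge0$ and zero for $s<0$. By \eqref{eq:prog}, in the sense of distributions,
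\[
U=\sum_{j=0}^Nb_j\frac{(t-z)_+^j}{j!}\qquad\text{satisfies}\qquad(\p_t^2+H)U=G:=(Hb_N)\frac{(t-z)_+^N}{N!}.
\]
The function $G$ vanishes for $t\le-1$ and has compact support for each $t$. Since $Hb_N\in C^N$, it belongs to $C(\R;H^N)\cap C^1(\R;H^{N-1})$, with norms of polynomial growth in $t$.

The equation $(\square+1)R=0$ defines a unitary group on $H^{N+1}\times H^N$, and $\V-1:H^{N+1}\to H^N$ is bounded. Duhamel's formula and Gronwall's inequality therefore give a solution of
\[
(\p_t^2+H)R=-G,\qquad R=0\ \text{ for }t\le-1,
\]
with $\p_t^jR\in C(\R;H^{N+1-j})$ and $\norm{\p_t^jR(t)}_{H^{N+1-j}}=O(e^{M|t|})$ for $j=0,1$ and some $M>0$. The equation and its time derivative give the same for $j=2,3$. As $N-2>n/2$, the Sobolev embedding shows that $R\in C^3(\R^{n+1})$, and that its derivatives of order at most $3$ are $O(e^{M|t|})$ uniformly in $x$.

Next, $R=0$ for $t\le z$, by finite speed of propagation. In detail, $G=0$ in this region, so $|\square R|\le C(|R|+|\nabla R|)$ there. Let $I(t)=\int_{\{z>t\}}(|R|^2+|\nabla_{x,t}R|^2)\,dx$. Identity \eqref{eq:energy} with $\sigma=0$ gives
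\[
I'(t)\le CI(t)-\int_{\{z=t\}}\big(|R|^2+|ZR|^2+|\nabla_yR|^2\big)\,dy\le CI(t).
\]
Since $I=0$ for $t\le-1$, we get $I\equiv0$.

Let $u$ be the restriction of $U+R$ to $\{t\ge z\}$. Then i) holds. On $\{t=z\}$ we have $R=\p_tR=0$, hence $u=b_0$ and $\p_tu=b_1$. If $\omega\cdot\A\equiv0$, then $b_0=1$ and $Hb_0=V$. This proves ii). Finally, $U+R$ solves the homogeneous equation in $\R^{n+1}$ and vanishes for $t<z$. Taking its Laplace transform gives $(H+p^2)\Psi_p=0$ for $p>M$, and
\[
\Psi_p-e^{-pz}=e^{-pz}\Big(b_0-1+\sum_{j=1}^Np^{-j}b_j\Big)+p\int_{-1}^\infty e^{-pt}R(\cdot,t)\,dt.
\]
The first term on the right is in $H^2(\R^n)$, because it is supported in $K$ and decays exponentially there together with its derivatives of order at most $2$. The second is in $H^2(\R^n)$ by the bound on $R$. This proves iii).
\end{proof}

\end{document}
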